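# Isocones in arbitrary C\*-algebras: classification and the saturation conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Besnard proved that the isocones of a commutative unital C\*-algebra correspond to the closed partial orders on its spectrum. We remove commutativity. The isocones of any unital C\*-algebra correspond to closed order relations on its spectrum, together with lower semicontinuous families of cones over its two-dimensional representations. We prove the saturation conjecture of Bizi and Besnard, in the wider setting of JB-algebras. We also prove that homomorphic images of isocones are always closed.

## 1. Introduction

Let $A$ be a unital JB-algebra, for instance the self-adjoint part of a unital C\*-algebra with the product $a\circ b=(ab+ba)/2$. A **pre-isocone** is a nonempty norm-closed set $I\subset A$ such that $I+I\subset I$ and $f(I)\subset I$ for every continuous nondecreasing $f:\mathbb R\to\mathbb R$. It is a convex cone containing $\mathbb R1$. It is an **isocone** if $I-I$ is dense in $A$. An isocone of a C\*-algebra means an isocone of its self-adjoint part.

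These are the weak (pre-)isocones of [1], as shown in [2]. An isocone is **strong** if it is also stable under
$$a\sqcup b=\tfrac12(a+b+|a-b|),\qquad a\sqcap b=\tfrac12(a+b-|a-b|).$$
An isocone orders the states: $\varphi\le_I\psi$ means that $\varphi(a)\le\psi(a)$ for all $a\in I$.

### Previous results

* Besnard [1] proved that commutative C\*-algebras with an isocone are dual to compact ordered spaces, and classified the isocones of $M_2(\mathbb C)$. Recent versions of this duality, also commutative, are due to Minguzzi [5] and to Bezhanishvili and Morandi [6].
* Besnard [2] classified the isocones of finite-dimensional C\*-algebras. They are lexicographic sums over a poset, and $M_n(\mathbb C)$ has only the trivial isocone when $n\ne2$.
* Bizi and Besnard [3] classified the *orders on pure states* induced by isocones of $C(X)\otimes F$, for $X$ compact metrizable and $F$ finite-dimensional. They left the classification of the isocones themselves open. Their **saturation conjecture** states that every isocone $I$ in a C\*-algebra consists of all self-adjoint elements that are isotone on the pure states for $\le_I$. It was known in the commutative and finite-dimensional cases, and they expected it to be tied to the noncommutative Stone–Weierstrass problem.

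### New results

Write $\max x$ and $\min x$ for the largest and smallest spectral values of $x$. The central support $z$ of a pure state $\varphi$ is a minimal central projection of $A^{**}$. It defines a representation $\pi_\varphi:a\mapsto za$ in the factor $zA^{**}$. Let $\hat A$ be the set of these representations. Call $\pi\in\hat A$ a *character* if its factor is $\mathbb R$, and *spin* if its factor has type $\mathrm I_2$. For a C\*-algebra, $\hat A$ is the usual spectrum, and spin means two-dimensional.

Given an isocone $I$, define
$$\pi\prec\rho\iff \max\pi(a)\le\min\rho(a)\ \text{ for all }a\in I,\qquad C_\pi=\operatorname{cl}\pi(I). \tag{1}$$

**Theorem A (saturation).** *Let $I$ be an isocone in a unital JB-algebra $A$. For $b\in A$ the following are equivalent.*

1. *$b\in I$.*
2. *$\varphi(b)\le\psi(b)$ for all pure states with $\varphi\le_I\psi$.*
3. *$\max\pi(b)\le\min\rho(b)$ whenever $\pi\prec\rho$, and $\pi(b)\in C_\pi$ for every spin $\pi$.*

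*Distinct pure states satisfy $\varphi\le_I\psi$ if and only if either $\pi_\varphi\prec\pi_\psi$, or $\pi_\varphi=\pi_\psi$ is spin and $\varphi\le\psi$ on $C_{\pi_\varphi}$.*

Now let $A$ be a unital C\*-algebra and give $\hat A$ the Jacobson topology. Let $R$ be the compact Hausdorff space of all unital \*-homomorphisms $A\to M_2(\mathbb C)$, with pointwise convergence. An **order datum** on $A$ consists of a relation $\prec$ on $\hat A$ and a family $(C_\pi)_{\pi\in R}$ satisfying the following conditions.

* **(D1)** The relation $\prec$ is closed in $\hat A\times\hat A$, transitive and antisymmetric, and $\pi\prec\pi$ holds exactly for the characters.
* **(D2)** For irreducible $\pi\in R$, the set $C_\pi\subset M_2(\mathbb C)_{sa}$ is a closed convex cone with nonempty interior containing $\mathbb R1$, and $C_{u\pi u^*}=uC_\pi u^*$ for unitary $u$. For reducible $\pi\cong\chi_1\oplus\chi_2$,
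$$C_\pi=\{\pi(a): a\in A_{sa},\ \chi_i(a)\le\chi_j(a)\text{ whenever }\chi_i\prec\chi_j\}.$$
* **(D3)** If $\pi_i\to\pi$ in $R$ and $x\in C_\pi$, then $\operatorname{dist}(x,C_{\pi_i})\to0$.

**Theorem B (classification).** *For every unital C\*-algebra $A$, formula (1) gives a bijection from the isocones of $A$ onto the order data on $A$. Its inverse is given by condition 3 of Theorem A. If $A$ has no two-dimensional irreducible representation, its isocones correspond bijectively to the relations satisfying (D1).*

For commutative $A$, (D1) says that $\prec$ is a closed partial order, and we recover the correspondence of [1]. Theorem B also contains the classification in [2] and the one conjectured in [3]. No separability or type I assumption is made.

**Theorem C (closed images).** *The image of a pre-isocone under a unital homomorphism of JB-algebras is closed, and hence is a pre-isocone.*

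This answers the question in [1] of whether the definition of morphisms can be relaxed. In Section 7 we also determine the strong isocones, and the C\*-algebras whose only isocone is trivial.

The main new step is Lemma 2. Once a projection lies in a weak\*-closed isocone, so does every projection between it and its central support. The lexicographic form of the answer and conditions (D1) and (D3) are modelled on [2, 3].

We prove the saturation conjecture as stated in [3]. A variant in [4] assumes only that $I$ separates pure states. Every closed unital Jordan subalgebra is a pre-isocone, so that variant contains the Stone–Weierstrass problem itself, which we do not address.

## 2. Preliminaries

We use the following standard facts about a JBW-algebra $M$, such as $A^{**}$; see [7, 8]. A reader interested in Theorems A and B for C\*-algebras may take $M$ to be the self-adjoint part of a von Neumann algebra. Let $Z$ be the centre of $M$. For a projection $p$, let $c(p)$ be its central support, and let $e(p)=1-c(1-p)$ be the largest central projection below it.

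**(F1)** Bounded convex sets have the same weak\* and σ-strong closures. On bounded sets, multiplication is jointly σ-strongly continuous, and therefore so is the continuous functional calculus. The unit ball of a weak\*-dense Jordan subalgebra is σ-strongly dense in the unit ball of $M$ (Kaplansky density).

**(F2)** If $p,g$ are orthogonal projections with $c(p)c(g)\neq0$, the comparison theorem gives nonzero $p_1\le p$ and $g_1\le g$ exchanged by a symmetry $s$. The element $y=2\{p_1\,s\,g_1\}$ satisfies $p\circ y=y/2$ and $y^2=p_1+g_1$. In a von Neumann algebra, $y=p_1sg_1+g_1sp_1$.

**(F3)** $M$ has type $\mathrm I_2$ if $1$ is the sum of two abelian projections with central support $1$. In general $M$ has a largest summand $z_2M$ of this type. By Stacey [9], it is a direct sum of algebras $L^\infty(\mu,V)$ with $V$ a spin factor. In the von Neumann case it has the form $M_2(C(Y))_{sa}$.

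A **w\*-isocone** is a weak\*-closed pre-isocone $J\subset M$ such that $J-J$ is weak\*-dense.

**Lemma 1.** *If $I$ is an isocone of $A$, its weak\* closure in $A^{**}$ is a w\*-isocone. Each element of this closure is the σ-strong limit of a bounded net in $I$.*

*Proof.* Let $J_1$ be the weak\* closure of $\{a\in I:0\le a\le1\}$, and put $J=\mathbb R1+\mathbb R_+J_1$. By (F1), $J$ is the set of σ-strong limits of bounded nets in $I$. It is therefore stable under sums and nondecreasing continuous functional calculus. Truncating nets to $[0,1]$ shows that $\{x\in J:0\le x\le1\}=J_1$. So the unit ball of $J$ is the compact set $2J_1-1$, and $J$ is weak\*-closed by the Krein–Šmulian theorem. Its span contains $I-I$, so it is weak\*-dense. ∎

## 3. Weak\*-closed isocones

In Sections 3 and 4, $J$ is a w\*-isocone in $M$, and $L$ is the set of projections in $J$. Note that $-J$ is also a w\*-isocone, with set of projections $\{1-p:p\in L\}$.

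For $a\in J$, the projection $1_{(t,\infty)}(a)$ belongs to $L$, being an increasing limit of nondecreasing continuous functions of $a$. By the spectral theorem, $J$ is the norm-closed convex cone generated by $L$ and $-1$.

Taking $a=p+q$ and $t=0$ shows that $L$ is stable under finite joins. It is stable under all joins by weak\*-closedness, and under all meets by the same argument for $-J$.

Finally, $J-J$ is a Jordan subalgebra, as observed in [4]. Indeed, it is spanned by the positive elements of $J$, and for these $2a\circ b=(a+b)^2-a^2-b^2\in J-J$.

**Lemma 2.** *Let $p\in L$. Every projection $r$ with $p\le r\le c(p)$, or with $e(p)\le r\le p$, belongs to $L$.*

*Proof.* Passing to $-J$ exchanges the two assertions, so we prove the first. For $b\in M$ put
$$b^\sharp=4\big(p\circ b-p\circ(p\circ b)\big).$$
This is the contractive Peirce projection onto $\{y:p\circ y=y/2\}$. In an operator algebra, $b^\sharp=pb(1-p)+(1-p)bp$. Fix a continuous nondecreasing function $\chi$ equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$.

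Let $b\in J$. As $t\downarrow0$, the spectrum of $p+tb$ lies within $O(t)$ of $\{0,1\}$. On this spectrum, $\chi(\lambda)=3\lambda^2-2\lambda^3+O(t^2)$. So for small $t$ the element $P_t=\chi(p+tb)$ belongs to $L$, and expanding the polynomial gives
$$P_t=p+tb^\sharp+O(t^2).$$
Take also $b'\in J$ with $\|b-b'\|<1$, with corresponding projections $P'_t$. Put $y=(b-b')^\sharp$ and $m_t=(P_t+P_t')/2\in J$. Then
$$D_t:=4t^{-2}(m_t-m_t^2)=t^{-2}(P_t-P'_t)^2\longrightarrow y^2$$
in norm. In particular $\|D_t\|<1$ for small $t$.

For $0<t\le1$, the function
$$f_t(\lambda)=\begin{cases}\min\{1,\,4t^{-2}\lambda(1-\lambda)\},&\lambda\le1/2,\\ 1,&\lambda\ge1/2\end{cases}$$
is continuous and nondecreasing. For small $t$ we have
$$\chi(m_t)+(1-\chi(m_t))\circ D_t=f_t(m_t)\in J.$$
Since $\chi(m_t)\to p$, it follows that
$$p+(1-p)\circ y^2\in J. \tag{2}$$
Apply Kaplansky density to the subalgebra $J-J$. By (F1), relation (2) then holds for **every** $y\in M$ with $y=y^\sharp$ and $\|y\|\le1$.

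Now let $p\le r\le c(p)$. Let $r_0\in L$ be the join of all members of $L$ between $p$ and $r$. Suppose that $g=r-r_0\ne0$. Then $g$ is orthogonal to $p$ and $g\le c(p)$. Inserting the element $y$ of (F2) into (2) gives $p+g_1\in L$ with $0\ne g_1\le g$. This contradicts the definition of $r_0$. ∎

In particular $e(p),c(p)\in L$. We next describe $J$ between these two central projections.

**Lemma 3.** *Let $p\in L$, $e=e(p)$ and $w=c(p)-e$. Then:*

*(a) If $x\in wJ$ and $0\le x\le w$, then $e+x\in J$. Moreover, $wJ$ is a w\*-isocone of $wM$.*

*(b) $zJ\subset wJ$ for every central projection $z\le w$.*

*(c) $w(1-z_2)M\subset wJ$.*

*Proof.* (a) Let $\kappa$ be truncation to $[0,1]$, and write $x=wa$ with $a\in J$. Then
$$e+x=\kappa\big(\kappa(a)+e+c(p)-1\big)\in J,$$
as one checks on the summands $e$, $w$ and $1-c(p)$. Thus the elements of $wJ$ between $0$ and $w$ form the weak\*-compact set $\{x:0\le x\le w,\ e+x\in J\}$. By Krein–Šmulian, $wJ$ is weak\*-closed. It inherits the other properties from $J$.

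(b) Lemma 2 gives $e+zp\in L$, and then $e+z=c(e+zp)\in L$. So $z\in wJ$. The same holds for $w-z$, so $-z\in wJ$ too. If $0\le a\in J$ and $\lambda\ge\|a\|$, then
$$za=(wa+\lambda z-\lambda w)_+\in wJ.$$
Adding multiples of $z$ gives the result for all $a\in J$.

(c) By (a) and (b), for every central projection $z\le w$ the cone $zJ=wJ\cap zM$ is a w\*-isocone of $zM$. Replace $M$ by $w(1-z_2)M$ and $J$ by its image. We may then assume that $M$ has no type $\mathrm I_2$ summand and that $zJ\subset J$ for all central projections $z$. We must prove $J=M$.

It suffices to show that $q\in L$ implies $1-q\in L$, for then $J$ is a weak\*-closed and weak\*-dense subspace. We may prove this separately on finitely many central summands. It is clear on summands where $q$ is $0$ or $1$, so assume $c(q)=c(1-q)=1$.

Say that a projection *splits* if it is the sum of two orthogonal projections $r_1,r_2$, each with central support $1$. Then $e(1-r_2)=0$. Apply Lemma 2 three times:

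* If $q=r_1+r_2$ splits, we obtain successively $r_1\in L$, $1-r_2\in L$ and $1-q\in L$.
* If $1-q=r_1+r_2$ splits, we obtain successively $1-r_2\in L$, $r_1\in L$ and $1-q\in L$.

Choose a maximal orthogonal family of central summands on which $q$ splits. Then $q$ splits on their sum. On the complement, every projection $r\le q$ satisfies $c(r)c(q-r)=0$, so $r=c(r)q$. Hence $q$ is abelian there. Repeat this for $1-q$ within the complement. On the summand that remains, $q$ and $1-q$ are both abelian with full central support. That summand has type $\mathrm I_2$, so it is zero. ∎

## 4. A membership criterion

We use Glimm's fibration over the centre. Write $Z=C(X)$, and regard points $\omega\in X$ as characters of $Z$. The seminorm
$$x\mapsto\inf\{\|zx\|:z\text{ a central projection},\ \omega(z)=1\}$$
has a closed ideal as its kernel, and it induces the norm of the quotient JB-algebra $M_\omega$. Write $x_\omega$ for the image of $x$. Compactness of $X$ gives $\|x\|=\sup_\omega\|x_\omega\|$. Put
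$$\overline x(\omega)=\max x_\omega,\qquad \underline x(\omega)=\min x_\omega.$$

A projection $p$ satisfies $p_\omega\ne0$ exactly when $\omega(c(p))=1$, which is a clopen condition on $\omega$. For $p=1_{(t,\infty)}(x)$ and large $\lambda$, we have $t-\lambda(1-p)\le x\le t+\lambda p$. Consequently
$$\overline x(\omega)>t\ \Rightarrow\ p_\omega\ne0\ \Rightarrow\ \overline x(\omega)\ge t,\qquad
\underline x(\omega)<t\ \Rightarrow\ p_\omega\ne1\ \Rightarrow\ \underline x(\omega)\le t. \tag{3}$$
In particular $\overline x$ and $\underline x$ are continuous, so they are elements of $Z$.

Write $\omega\lhd\omega'$ if $\overline a(\omega)\le\underline a(\omega')$ for all $a\in J$.

**Proposition 4.** *Suppose that $b\in M$ satisfies:*

*(a) $b_\omega\in\operatorname{cl}J_\omega$ whenever $\omega(z_2)=1$;*

*(b) $\overline b(\omega)\le\underline b(\omega')$ whenever $\omega\lhd\omega'$.*

*Then $b\in J$.*

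*Proof.* We may assume $0\le b\le1$. By (a) and compactness, $z_2b$ is a norm limit of finite sums $\sum u_ia_i$, with $a_i\in J$ and central projections $u_i$. Let $p,e,w$ be as in Lemma 3. Parts (b) and (c) of that lemma give $wb\in wJ$. Part (a) then gives
$$e+w\,1_{(t,\infty)}(b)\in L\qquad(t\in\mathbb R). \tag{4}$$

We now run the Kakutani–Stone compactness argument in the lattice $L$. Fix $s<t$, and put $r=1_{(t,\infty)}(b)$ and $r'=1_{(-\infty,s]}(b)$. We claim that some $q\in L$ satisfies $r\le q\le1-r'$. This is trivial if $r$ or $r'$ is zero.

Let $\omega(c(r))=1$ and $\omega'(c(r'))=1$. By (3), $\overline b(\omega)\ge t>s\ge\underline b(\omega')$. By (b), there are $a\in J$ and $\lambda\in\mathbb R$ with $\overline a(\omega)>\lambda>\underline a(\omega')$. The projection $p=1_{(\lambda,\infty)}(a)\in L$ satisfies $\omega(c(p))=1$ and $\omega'(1-e)=1$. By (4), the projection $q_{\omega\omega'}=e+wr$ lies in $L$. It satisfies
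$$q_{\omega\omega'}\ge c(p)r,\qquad q_{\omega\omega'}\perp(1-e)r'.$$

Fix $\omega$ and vary $\omega'$. Finitely many of the central projections $1-e$ cover $c(r')$. The meet $q_\omega\in L$ of the corresponding $q_{\omega\omega'}$ satisfies $u_\omega r\le q_\omega\le1-r'$, where $u_\omega$ is the product of the corresponding $c(p)$. Since $\omega(u_\omega)=1$, finitely many $u_\omega$ cover $c(r)$. The join of the corresponding $q_\omega$ proves the claim.

For $1\le k\le n$, choose $q_k\in L$ with
$$1_{(k/n,\infty)}(b)\le q_k\le1_{((k-1)/n,\infty)}(b).$$
Then $\|b-\frac1n\sum_kq_k\|\le1/n$. Hence $b\in J$. ∎

## 5. Proofs of Theorems A and C

In this section $M=A^{**}$, and $J$ is the weak\* closure of $I$.

### Proof of Theorem A

*The order on pure states.* The stated conditions clearly imply $\varphi\le_I\psi$. Conversely, let $\varphi\le_I\psi$ be distinct pure states, so that $\varphi\le\psi$ on $J$. Let $\pi,\rho$ be their representations, with minimal central projections $z_\pi,z_\rho$. Suppose that $\pi\not\prec\rho$.

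Choose $a\in I$ and $\lambda$ with $\max\pi(a)>\lambda>\min\rho(a)$, and put $p=1_{(\lambda,\infty)}(a)$. In the notation of Lemma 3, $z_\pi\le e+w$ and $z_\rho e=0$.

If $\pi\ne\rho$, Lemma 3(a,b) gives $e+wz_\pi\in J$. On this element $\varphi$ equals $1$ and $\psi$ equals $0$, a contradiction. Hence $\pi=\rho$ and $z_\pi\le w$.

If $\pi$ were not spin, Lemma 3(a,c) would give $e+x\in J$ for all $0\le x\le z_\pi$. Applying $\varphi\le\psi$ with $x$ and with $z_\pi-x$ would give $\varphi=\psi$. So $\pi$ is spin, as required.

The implication $1\Rightarrow3$ holds by definition, and $3\Rightarrow2$ follows from the description just proved.

*Proof of $2\Rightarrow1$.* We verify the hypotheses of Proposition 4. The image $A_\omega$ of $A$ in $M_\omega$ is a quotient of $A$, so its pure states are pure states of $A$.

For (b), suppose $\omega\lhd\omega'$. Choose pure states $\varphi$ of $A_\omega$ and $\psi$ of $A_{\omega'}$ with $\varphi(b)=\overline b(\omega)$ and $\psi(b)=\underline b(\omega')$. Then $\varphi\le_I\psi$, so $\overline b(\omega)\le\underline b(\omega')$.

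For (a), let $\omega(z_2)=1$. By (F3), $z_2M=z_2Z\oplus H$, where the trace-zero part $H$ satisfies $H\circ H\subset Z$, and
$$\|(\lambda+h)_\omega\|=|\lambda|+\omega(h^2)^{1/2}\qquad(\lambda\in\mathbb R,\ h\in H).$$
Thus $M_\omega$ is a spin factor. Its closed unital subalgebra $A_\omega$ has the form $\mathbb R1\oplus H'$, where $H'$ is a Hilbert space, possibly of dimension $0$ or $1$. The state space of $A_\omega$ is the unit ball of $H'$. So every nonzero bounded functional on $A_\omega$ vanishing at $1$ is a positive multiple of a difference $\psi-\varphi$ of antipodal pure states.

A functional that is nonnegative on $I_\omega$ vanishes at $1$. By condition 2, it is therefore nonnegative at $b_\omega$. The Hahn–Banach theorem gives $b_\omega\in\operatorname{cl}I_\omega$.

Hence $b\in J\cap A$. This intersection equals $I$, because $I$ is norm-closed and convex. ∎

### Proof of Theorem C

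Let $\tau$ be the homomorphism and $I$ the pre-isocone. Replace the domain by the JB-subalgebra $A=\operatorname{cl}(I-I)$, and the target by $B=\tau(A)$. Then $I$ is an isocone, and $\tau^{**}$ is identified with multiplication by a central projection $z\in M$.

**Claim.** *If $a,a'\in I$, $\|\tau(a-a')\|\le\varepsilon$ and $\delta>0$, then some $x\in I$ satisfies $\|x-a\|\le\varepsilon+\delta$ and $\|\tau(x-a')\|\le\delta$.*

Define central elements $l\le u$ by
$$l=\min(\underline{a'},\ \underline a+\varepsilon),\qquad u=\max(\overline{a'},\ \overline a-\varepsilon).$$
Let $\tilde a=a+(l-a)_+-(a-u)_+$. In each fibre this is the truncation of $a_\omega$ to $[l(\omega),u(\omega)]$. Put
$$b=za'+(1-z)\tilde a.$$
Then $\|b-a\|\le\varepsilon$ and $l\le b\le u$. Also $b_\omega\in J_\omega$ for all $\omega$.

Let $\omega\lhd\omega'$. We check that $\overline b(\omega)\le\underline b(\omega')$.

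* If $\omega(z)=1$, then $\overline{a'}(\omega)\le\underline{a'}(\omega')$ and $\overline{a'}(\omega)\le\overline a(\omega)+\varepsilon\le\underline a(\omega')+\varepsilon$. So $\overline b(\omega)\le l(\omega')\le\underline b(\omega')$.
* If $\omega'(z)=1$, then symmetrically $\overline b(\omega)\le u(\omega)\le\underline b(\omega')$.
* Otherwise, use $l(\omega)\le l(\omega')$, $u(\omega)\le u(\omega')$ and $\overline a(\omega)\le\underline a(\omega')$. Truncation is nondecreasing in its argument and in both endpoints.

Proposition 4 gives $b\in J$. Approximate $b$ in the weak\* topology by elements of $I$. By Goldstine's theorem, approximate $b-a$ by elements of $A$ of norm at most $\varepsilon$. This shows that $0$ lies in the weak closure of the convex set
$$\{(x-a-y,\ \tau(x-a')):x\in I,\ y\in A,\ \|y\|\le\varepsilon\}\subset A\oplus B.$$
So $0$ lies in its norm closure, which proves the claim.

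Now let $\beta\in\operatorname{cl}\tau(I)$. Given $x_n\in I$ with $\|\tau(x_n)-\beta\|\le2^{-n}$, choose $a'\in I$ with $\|\tau(a')-\beta\|\le2^{-n-2}$. Apply the claim with $a=x_n$, $\varepsilon=2^{1-n}$ and $\delta=2^{-n-2}$. We obtain $x_{n+1}\in I$ with
$$\|\tau(x_{n+1})-\beta\|\le2^{-n-1},\qquad\|x_{n+1}-x_n\|\le3\cdot2^{-n}.$$
The limit of $(x_n)$ lies in $I$ and maps to $\beta$. ∎

## 6. Proof of Theorem B

Now $A$ is a unital C\*-algebra. We use these facts from [10, §§3.1–3.6]. Compactness does not include the Hausdorff property.

* $\hat A$ is compact. The function $\pi\mapsto\|\pi(a)\|$ is lower semicontinuous, and $\{\pi:\|\pi(a)\|\ge t\}$ is compact. Adding constants gives the same statements for $\max\pi(a)$ when $a=a^*$.
* The irreducible representations of dimension at most $n$ form a closed set, and each of them is a closed point.
* The map from the irreducible members of $R$ onto the two-dimensional part of $\hat A$ is open.

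### From isocones to data

Let $I$ be an isocone. Its relation $\prec$ is transitive, and it is closed by semicontinuity. If $\pi\prec\rho\prec\pi$, then $\pi(a)$ and $\rho(a)$ are the same scalar for every $a\in I$. By density, $\pi=\rho$ is a character. Conversely, every character satisfies $\pi\prec\pi$. This proves (D1).

For $\pi\in R$, the cone $C_\pi$ contains the constants and spans $\pi(A)_{sa}$. If $\pi$ is a sum of two distinct characters, it is therefore a half-plane or a plane. This gives (D2). Condition (D3) holds because $\pi_i(a)\to\pi(a)$ for $a\in I$.

By Theorem A, the datum determines $I$. It remains to prove that every datum occurs.

### Step elements

Fix an order datum. For a closed set $F\subset\hat A$, let $z_F\in A^{**}$ be the central projection supporting the quotient of $A$ with spectrum $F$. Then $z_{F\cap G}=z_Fz_G$ and $z_{F\cup G}=z_F\vee z_G$. Let $\mathcal B$ be the real span of the elements $z_Fx$ with $x\in A_{sa}$. Representations and states are extended normally to $A^{**}$.

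An element $y\in\mathcal B$ is obtained by partitioning $\hat A$ into finitely many locally closed sets and choosing an element of $A_{sa}$ on each. We need two properties.

**(S1)** *If $\pi(y)\ge0$ for all $\pi\in\hat A$, then $y\ge0$. Hence $\|y\|=\sup_\pi\|\pi(y)\|$.*

Indeed, let $G\subset F$ be closed, and suppose $\pi(x)\ge0$ on $F\setminus G$. Then $x_-$ multiplies the ideal with hull $G$ into the ideal with hull $F$. Thus $(z_F-z_G)x_-=0$.

**(S2)** *If $\mu$ is a finite positive Radon measure on the state space, then $(\int\varphi\,d\mu)(y)=\int\varphi(y)\,d\mu$.*

For $x\ge0$, the element $z_Fx$ is the decreasing limit of $x^{1/2}(1-u_i)x^{1/2}$, where $(u_i)$ is an increasing approximate unit of the ideal with hull $F$. Monotone convergence holds for nets of continuous functions against a Radon measure, and (S2) follows.

For $\delta\ge0$, call $y\in\mathcal B$ a **$\delta$-solution** if
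$$\max\pi(y)\le\min\rho(y)\quad(\pi\prec\rho),\qquad \operatorname{dist}(\pi(y),C_\pi)\le\delta\quad(\pi\in R\text{ irreducible}).$$
A *solution* is a $0$-solution. The first condition already implies $\pi(y)\in C_\pi$ for reducible $\pi\in R$.

Let $I$ be the set of solutions lying in $A_{sa}$. It is a pre-isocone, since a nondecreasing function of $x\in M_2(\mathbb C)_{sa}$ has the form $\alpha x+\beta$ with $\alpha\ge0$. Let $J$ be its weak\* closure in $A^{**}$. We shall prove that $I$ induces the given datum and has dense span.

For $K\subset\hat A$, put ${\uparrow}K=\{\rho:\pi\prec\rho\text{ for some }\pi\in K\}$, and define ${\downarrow}K$ dually. If $K$ is compact, both sets are closed, because $\prec$ is closed and projection along a compact factor is a closed map.

### The polar cone of $I$

For a state $\varphi$, let $\operatorname{supp}\varphi$ be the smallest closed $F\subset\hat A$ with $\varphi(z_F)=1$. Define two sets of pairs of states:
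$$\Omega_1=\{(\varphi,\psi):\pi\prec\rho\text{ for all }\pi\in\operatorname{supp}\varphi,\ \rho\in\operatorname{supp}\psi\},$$
$$\Omega_2=\{(\alpha\circ\pi,\beta\circ\pi):\pi\in R,\ \alpha,\beta\text{ states of }M_2(\mathbb C),\ \alpha\le\beta\text{ on }C_\pi\}.$$

The support of $\varphi$ meets an open set exactly when $\varphi$ is nonzero on the corresponding ideal. This is an open condition on $\varphi$. Since the complement of $\prec$ is a union of open rectangles, $\Omega_1$ is weak\*-compact. By (D3), the triples $(\pi,\alpha,\beta)$ defining $\Omega_2$ form a compact set, so $\Omega_2$ is compact too.

Put $\Omega=\Omega_1\cup\Omega_2$. Let $Q$ be the set of functionals $\int(\varphi-\psi)\,d\mu$, where $\mu$ is a positive Radon measure on $\Omega$ of mass at most $1$. It is convex and weak\*-compact, and it contains $0$. For $a\in A_{sa}$ put $d(a)=\max_{\theta\in Q}\theta(a)$. Then
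$$\max\pi(a)\le\min\rho(a)+d(a)\quad(\pi\prec\rho),\qquad \operatorname{dist}(\pi(a),C_\pi)\le d(a)\quad(\pi\in R). \tag{5}$$
For the first inequality, note that a vector state of $\pi$ has support $\operatorname{cl}\{\pi\}$. So pairs of vector states of $\pi$ and $\rho$ lie in $\Omega_1$. The second inequality follows from Hahn–Banach: a hermitian functional on $M_2(\mathbb C)$ of norm one that vanishes at $1$ is half a difference of two states.

In the other direction,
$$\theta(y)\le2\delta\quad\text{for every }\theta\in Q\text{ and every }\delta\text{-solution }y. \tag{6}$$
Indeed, $\varphi(y)\le\psi(y)$ on $\Omega_1$ by (S1), and $\varphi(y)\le\psi(y)+2\delta$ on $\Omega_2$. Now integrate, using (S2). Together, (5) and (6) show that $I=\{a:d(a)=0\}$.

**Lemma 5.** *Let $a\in A_{sa}$, $\varepsilon>d(a)$ and $\delta>0$. There is a $\delta$-solution $y\in\mathcal B$ with $\|y-a\|\le5\varepsilon$.*

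*Proof.* We first correct the cone conditions. For each $\pi\in R$, (5) provides $x\in A_{sa}$ with $\|x\|\le\varepsilon$ and $\pi(a+x)\in C_\pi$. By (D3), $\operatorname{dist}(\pi'(a+x),C_{\pi'})<\delta$ for all $\pi'$ in an open neighbourhood of $\pi$.

Finitely many such neighbourhoods cover $R$. Their irreducible members give a finite relatively open cover of the two-dimensional part of $\hat A$. Refine it to a partition into locally closed sets. Use the corresponding $a+x$ on each piece, and $a$ on the rest of $\hat A$. We obtain $a'\in\mathcal B$ with $\|a'-a\|\le\varepsilon$ and $\operatorname{dist}(\pi(a'),C_\pi)\le\delta$ for all irreducible $\pi\in R$.

We next correct the order conditions. For $j\in\mathbb Z$ put
$$F_j={\uparrow}\{\pi:\max\pi(a)\ge j\varepsilon\}.$$
These closed sets decrease. They are empty for large $j$ and constant for very negative $j$. Define
$$l(\rho)=\sup\{(j+2)\varepsilon:\rho\in F_j\},\qquad\sup\emptyset=-\infty.$$
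This function has finitely many values, with locally closed level sets. So there is $y\in\mathcal B$ such that each $\rho(y)$ is obtained by applying $\lambda\mapsto\max(\lambda,l(\rho))$ to $\rho(a')$.

Let $\pi\prec\rho$. Transitivity gives $l(\pi)\le l(\rho)$. Taking $j=\lfloor\max\pi(a)/\varepsilon\rfloor$ gives $\max\pi(a')\le l(\rho)$. Therefore
$$\max\pi(y)\le l(\rho)\le\min\rho(y).$$
In a two-dimensional irreducible representation, $\pi(y)=\alpha\pi(a')+\beta$ with $0\le\alpha\le1$, so the distance to $C_\pi$ has not increased. Thus $y$ is a $\delta$-solution.

Finally, (5) gives $l(\rho)\le\min\rho(a)+3\varepsilon\le\min\rho(a')+4\varepsilon$. Hence $\|y-a'\|\le4\varepsilon$. ∎

**Lemma 6.** *The hermitian functionals that are nonpositive on $I$ are exactly the elements of $\mathbb R_+Q$. Every solution in $\mathcal B$ belongs to $J$.*

*Proof.* By Lemma 5 and (6), $\theta(a)\le2\delta+5\varepsilon\|\theta\|$ for $\theta\in Q$. Let $\delta\downarrow0$ and $\varepsilon\downarrow d(a)$. By homogeneity,
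$$\theta(a)\le5\,d(a)\,\|\theta\|\qquad(\theta\in\mathbb R_+Q,\ a\in A_{sa}).$$
By separation, the unit ball of $\mathbb R_+Q$ is contained in $5Q$. It is thus the intersection of $5Q$ with the dual unit ball, and is weak\*-compact. By Krein–Šmulian, $\mathbb R_+Q$ is weak\*-closed.

Since $I=\{d=0\}$, the bipolar theorem gives the first assertion. The second follows from (6) and the bipolar theorem in $A^{**}$. ∎

The following elements are solutions, and hence belong to $J$.

* **(E1)** $z_F$ for closed $F\supset{\uparrow}F$, and $-z_F$ for closed $F\supset{\downarrow}F$.
* **(E2)** $z_{{\uparrow}\{\pi\}}+z_{\{\pi\}}x$, where $\pi$ is irreducible of dimension $2$, $x\in A$, $0\le x\le1$ and $\pi(x)\in C_\pi$.
* **(E3)** $z_{{\uparrow}K}+x$, where $K\subset\hat A$ is a compact set of representations of dimension at least $3$ with $K\cap{\uparrow}K=\emptyset$, and $x\in A$ satisfies $0\le x\le1$ and vanishes outside $K$.

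For (E2) and (E3), note that the element lies between $0$ and $1$. If it is nonzero at some $\tau\prec\tau'$, it equals $1$ at $\tau'$.

### The cone $I$ induces the given datum

Let $\pi\in R$ be irreducible. By (E2), $C_\pi\subset\pi(J)\subset\operatorname{cl}\pi(I)\subset C_\pi$. So the cones are recovered.

Next suppose $\pi\not\prec\rho$. It suffices to find $y\in J$ with $\max\pi(y)>\min\rho(y)$. This inequality is witnessed by two vector states, so it then holds for some element of $I$.

If $\pi$ is a character, take $y=z_{{\uparrow}\{\pi\}}$. If $\dim\pi=2$, use (E2) with $\pi(x)$ nonscalar.

If $\dim\pi\ge3$, choose an open neighbourhood $U$ of $\pi$ consisting of representations of dimension at least $3$, such that $U\times U$ and $U\times\{\rho\}$ miss $\prec$. If some neighbourhood of $\pi$ excludes $\rho$, arrange also that $\rho\notin U$.

The ideal corresponding to $U$ acts irreducibly in $\pi$. So it contains $x_0$ with $0\le x_0\le1$ and $\pi(x_0)$ nonscalar. For small $\eta>0$, the element $x=(x_0-\eta)_+$ is still nonscalar at $\pi$. It vanishes outside the compact set $K=\{\tau:\|\tau(x_0)\|\ge\eta\}\subset U$.

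Take $y$ from (E3). Then $\pi(y)=\pi(x)$ and $\rho(y)=\rho(x)$. If $\rho\notin U$, then $\rho(x)=0$ and we are done. Otherwise every neighbourhood of $\pi$ contains $\rho$, so $\ker\rho\subset\ker\pi$. Then
$$\min\rho(x)\le\min\pi(x)<\max\pi(x).$$
So the relation is recovered too.

### The span of $I$ is dense

Let $\theta$ be a hermitian functional vanishing on $I$. By Lemma 6, $\theta=\int(\varphi-\psi)\,d\mu$ for a finite positive Radon measure $\mu$ on $\Omega$. For $a\in I$, the function $\varphi(a)-\psi(a)$ is continuous and nonpositive on $\Omega$, with integral zero. Thus every pair $(\varphi,\psi)$ in the support of $\mu$ agrees on $I$, and hence on $J$. We show that $\varphi=\psi$.

Suppose the pair lies in $\Omega_2$ and comes from $\pi\in R$. If $\pi$ is irreducible, then $\pi(J)=C_\pi$ spans $M_2(\mathbb C)_{sa}$, and we are done. If $\pi\cong\chi_1\oplus\chi_2$, then $\varphi-\psi$ is a multiple of $\chi_1-\chi_2$. When the characters are distinct, one of the elements $z_{{\uparrow}\{\chi_i\}}\in J$ separates them, by antisymmetry. Again $\varphi=\psi$.

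Suppose the pair lies in $\Omega_1$, with $F=\operatorname{supp}\varphi$ and $G=\operatorname{supp}\psi$. Testing on $z_{G\cup{\uparrow}G}\in J$ gives $F\subset G\cup{\uparrow}G$. Since $\pi\prec\rho$ for all $\pi\in F$ and $\rho\in G$, antisymmetry yields $F\subset G$. Testing on $-z_{F\cup{\downarrow}F}$ gives $G\subset F$ in the same way. By (D1), $F=G$ is a single character, and both states equal it.

Thus $\theta=0$, and $I$ is an isocone. This establishes the bijection.

### The last assertion

Suppose every member of $R$ is reducible. We show that (D3) is automatic. Let $\pi_i\to\pi$ and $x=\pi(a)\in C_\pi$. It is enough to verify (D3) along a further subnet of any given subnet. So we may assume $\pi_i=u_i(\chi_i\oplus\chi_i')u_i^*$, with $u_i\to u$, $\chi_i\to\chi$ and $\chi'_i\to\chi'$.

A scalar $x$ lies in every $C_{\pi_i}$. Otherwise, say $\chi(a)>\chi'(a)$, so that $\chi\not\prec\chi'$. Eventually $\chi_i\not\prec\chi_i'$ and $\chi_i(a)>\chi_i'(a)$. Then $\pi_i(a)\in C_{\pi_i}$, and $\pi_i(a)\to x$. ∎

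## 7. Consequences

**Corollary 7 (extension and morphisms).**

*(a) Let $\tau:A\to B$ be a surjective homomorphism of unital JB-algebras, and let $I$ be an isocone of $A$. Every $b\in B$ that is isotone for the restriction of $\le_I$ to the pure states of $B$ lifts to an element of $I$.*

*(b) A unital \*-homomorphism $\tau:(I,A)\to(I',A')$ is a morphism in the sense of [1] if and only if $\tau(I)\subset I'$.*

*Proof.* (a) By Theorem C, $\tau(I)$ is an isocone. Apply Theorem A to it.

(b) The definition in [1] makes two further demands on every pre-isocone $I_0\subset I$. The image $\tau(I_0)$ must be closed and, in the weak case, stable under $\sqcup$ and $\sqcap$ of commuting elements. Both hold because $\tau(I_0)$ is a pre-isocone. ∎

In particular, unital C\*-algebras with their trivial isocones form a full subcategory of Besnard's category. This was left open in [1].

**Corollary 8 (strong isocones).** *An isocone in a unital JB-algebra is strong if and only if $\pi\prec\rho$ occurs only when both $\pi$ and $\rho$ are characters.*

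*Proof.* Assume the condition, and let $a,b\in I$. On characters, $\sqcup$ and $\sqcap$ are the usual maximum and minimum. In a spin factor, $|x|=\alpha x+\beta$ with $|\alpha|\le1$, so each spin cone $C_\pi$ is stable under $\sqcup$ and $\sqcap$. Theorem A gives $a\sqcup b,\ a\sqcap b\in I$.

Conversely, let $I$ be strong. By Lemma 1 and (F1), its weak\* closure $J$ is stable under $\sqcup$. Suppose $\pi\prec\rho$ and $\pi$ is not a character. The projections of $J$ span a weak\*-dense subspace, so two of them, $p$ and $q$, have images under $\pi$ that do not operator commute. These images are nonzero, so $\rho(p)=\rho(q)=1$. Hence $\rho(p\sqcup q)=1$.

By the Shirshov–Cohn theorem [7], we may regard $\pi(p),\pi(q)$ as noncommuting projections on a Hilbert space. The C\*-algebra they generate has a two-dimensional representation in which they have rank one and make an angle $\vartheta\in(0,\pi/2)$. Therefore
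$$\max\pi(p\sqcup q)\ge\tfrac12(1+\cos\vartheta+\sin\vartheta)>1.$$
This contradicts $\pi\prec\rho$. So $\pi$ is a character. The same argument for $-I$ shows that $\rho$ is a character. ∎

**Corollary 9 (algebras with no nontrivial order).** *Let $A\ne\mathbb C$ be a unital C\*-algebra. Then $A_{sa}$ is its only isocone if and only if $A$ has a unique maximal ideal $\mathfrak m$ and $A/\mathfrak m$ is neither $\mathbb C$ nor $M_2(\mathbb C)$.*

*Proof.* Assume the condition. Then $A$ has no two-dimensional irreducible representation. The spectrum of $a+\mathfrak m$ is contained in that of $\pi(a)$ for every $\pi\in\hat A$. So a relation $\pi\prec\rho$ would force the image of $I$ in $A/\mathfrak m$ to consist of scalars, contrary to density. Theorem A gives $I=A_{sa}$.

If the condition fails, one of the following constructions gives a nontrivial isocone.

* If $A$ has a quotient $M_2(\mathbb C)$, pull back a nontrivial isocone of that quotient.
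* If $A$ has a character $\chi$, take $\{a:a\ge\chi(a)1\}$. This cone spans $A_{sa}$, since it contains the constants and $(\ker\chi)_+$.
* If $A$ has distinct maximal ideals, with quotient maps $q_1,q_2$, take $\{a:\max q_1(a)\le\min q_2(a)\}$. This cone is proper and has nonempty interior, since $q_1\oplus q_2$ is surjective. ∎

Thus every simple unital C\*-algebra and every von Neumann factor, apart from $M_2(\mathbb C)$, has only the trivial isocone. Theorem A gives the same conclusion for the Albert algebra, a case left open in [4].
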